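\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Explicit polynomial sequences with Poissonian correlations]{Explicit polynomial sequences with Poissonian correlations in higher dimensions}
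\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the sequence $(n\alpha_1,\ldots,n\alpha_{d-1},n^2\beta)$ modulo one has Poissonian correlations of every order up to $d$ whenever $1,\alpha_1,\ldots,\alpha_{d-1},\beta$ are real algebraic numbers, linearly independent over $\Q$. To our knowledge, these are the first explicit polynomial sequences, in any dimension, with Poissonian correlations of order greater than two.

For $(n\alpha,n^2\beta)$ we give a Diophantine criterion for Poissonian pair correlation in which every exponent is sharp. It covers all pairs of algebraic irrationals. It also shows that the exceptional set in the metric theorem of Bera, Das and Mukhopadhyay for this sequence has Hausdorff dimension exactly $5/3$. The proofs rest on the geometry of numbers and on a bound for large GCDs of linear forms.
\end{abstract}

\maketitle

\section{Introduction}
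Let $(\bx_n)$ be a sequence in $\R^d$, considered modulo $\Z^d$, and let $m\geq2$. For a compactly supported function $f$ on $(\R^d)^{m-1}$, the $m$-point correlation of the first $N$ terms is
\[
R_m(f,N):=\frac1N\sum_{\substack{1\le n_0,\ldots,n_{m-1}\le N\\ \text{distinct}}}\ \sum_{z_1,\ldots,z_{m-1}\in\Z^d}
f\Big(\big(N^{1/d}(\bx_{n_i}-\bx_{n_0}-z_i)\big)_{1\le i<m}\Big).
\]

\begin{definition}
The sequence has Poissonian $m$-point correlation if $R_m(f,N)\to\int f$ as $N\to\infty$, for every continuous $f$ of compact support. For $m=2$ we say that it has PPC.
\end{definition}

It is equivalent to let $f$ run over indicator functions of boxes. For $m=2$ one may instead test only the balls of a fixed norm centred at the origin. We call this weaker property \emph{PPC for that norm}. It was introduced in \cite{HKLSU} for the sup-norm and in \cite{St} for the Euclidean norm.

Polynomial sequences have been the central examples since the work of Rudnick and Sarnak \cite{RS}. They proved that $(n^k\alpha)$, $k\ge2$, has PPC for almost every $\alpha$, and they predicted Poissonian statistics for individual Diophantine $\alpha$. In higher dimensions the metric theory was developed in \cite{HKLSU,BDM,BDM2}. The main example of Bera, Das and Mukhopadhyay \cite{BDM} is the following.

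\begin{thmA}
For almost all $(\alpha,\beta)\in\R^2$, the sequence $(n\alpha,n^2\beta)$ has PPC for the sup-norm and for the Euclidean norm.
\end{thmA}

The proof is a variance estimate, so it does not identify any admissible pair $(\alpha,\beta)$.

Much less is known for prescribed parameters. The sequence $(\sqrt n)$, with the squares removed, has PPC \cite{EMV}, and $(\alpha n^\theta)$ has Poissonian $m$-point correlation when $\theta>0$ is small in terms of $m$ \cite{LT}. For polynomials, after earlier work in \cite{HB,MY}, Hille \cite{Hi} has very recently proved PPC for $(n^2\alpha)$ whenever $\alpha$ has irrationality exponent less than $3$. Beyond pairs we know of two kinds of results for polynomials. Rudnick, Sarnak and Zaharescu \cite{RSZ} treat $(n^2\alpha)$ along a subsequence of values of $N$, for certain well approximable $\alpha$. Lutsko, Rome and Technau \cite{LRT} obtain the $m$-point correlation of $(n^k\alpha)$ for almost all $\alpha$ when $k>(2m)^{4m}$.

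Our main result supplies, for every $m$, explicit polynomial sequences with Poissonian correlations of all orders up to $m$.

\begin{theorem}\label{main}
Let $d\ge2$, and let $1,\alpha_1,\ldots,\alpha_{d-1},\beta$ be real algebraic numbers that are linearly independent over $\Q$. Then for every $\gamma\in\R$ the sequence
\begin{equation}\label{seq}
\bx_n=(n\alpha_1,\ldots,n\alpha_{d-1},\ \beta n^2+\gamma n)
\end{equation}
has Poissonian $m$-point correlation for every $2\le m\le d$.
\end{theorem}

For instance, $(n\sqrt2,n\sqrt3,n^2\sqrt5)$ has Poissonian pair and triple correlations. Write $\ba=(\alpha_1,\ldots,\alpha_{d-1})$. The only property of the parameters that we use is that, for every $\eps>0$,
\begin{equation}\label{schmidt}
\|l\cdot\ba+q\beta\|\gg_\eps\big((1+|l|)^{d-1}(1+|q|)\big)^{-1-\eps}
\qquad\text{for } 0\neq(l,q)\in\Z^{d-1}\times\Z .
\end{equation}
This holds for almost all $(\ba,\beta)$ by the Borel--Cantelli lemma. For the algebraic numbers in Theorem~\ref{main} it is a theorem of Schmidt \cite{Sc}.

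The nearest neighbour distribution of these sequences is therefore very close to that of a Poisson process when $d$ is large.

\begin{corollary}\label{nn}
Let $(\bx_n)$ be as in Theorem~\ref{main}, and fix a norm and $V>0$. Let $P_N$ be the proportion of $n\le N$ for which the ball of volume $V/N$ around $\bx_n$ in $\R^d/\Z^d$ contains none of the other $N-1$ points. Then
\[
\limsup_{N\to\infty}|P_N-e^{-V}|\le \frac{V^{d-1}}{(d-1)!}.
\]
\end{corollary}

In dimension two, much weaker conditions suffice, and we determine their sharp exponents.

\begin{theorem}\label{plane}
Let $\alpha,\beta,\gamma\in\R$. Suppose that for some $\eta>0$ and all large $q\in\mathbb N$,
\begin{equation}\label{joint}
\max\big(q^{1/2}\|q\alpha\|,\ q^{3/2}\|q\beta\|\big)\ge q^{\eta}.
\end{equation}
If $q^2\|q\alpha\|\to\infty$, then $(n\alpha,\beta n^2+\gamma n)$ has PPC. Otherwise it does not have PPC for any norm.
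\end{theorem}

\begin{theorem}\label{sharp}
If $(n\alpha,n^2\beta)$ has PPC for some norm, then
\[
\liminf_{q\to\infty}q^2\|q\alpha\|>0\quad\text{and}\quad
\liminf_{q\to\infty}\max\big(q^{1/2}\|q\alpha\|,\ q^{3/2}\|q\beta\|\big)>0 .
\]
The set of $(\alpha,\beta)\in\R^2$ for which this sequence fails to have PPC has Hausdorff dimension $5/3$. The same is true of PPC for any fixed norm.
\end{theorem}

\begin{corollary}\label{examples}
\leavevmode
\begin{enumerate}
\item The sequence $(n\alpha,n^2\beta)$ has PPC for all real algebraic irrationals $\alpha$ and $\beta$.
\item If $\alpha$ is irrational with irrationality exponent less than $5/2$, then every orbit of the skew shift $(x,y)\mapsto(x+\alpha,y+x)$ on $\R^2/\Z^2$ has PPC. If the exponent exceeds $5/2$, then some orbit does not.
\item If the irrationality exponent of $\beta$ lies strictly between $3$ and $5$, then for almost all $\alpha$ the sequence $(n\alpha,n^2\beta)$ has PPC although neither of its components does.
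\end{enumerate}
\end{corollary}

Theorem A was used in \cite{BDM} to answer a question of Hofer and Kaltenb\"ock \cite{HK}, by showing that PPC need not pass to the components. Part (1) makes that answer explicit, and part (3) shows that all the components may fail at once.

\begin{remark}
We do not prove convergence to a Poisson process in any fixed dimension. Our argument shows that a certain Fourier series has few nonzero terms. At order $d+1$ one expects the terms to be so numerous that cancellation between them is needed. In particular, we do not treat the triple correlation of $(n\sqrt2,n^2\sqrt3)$.
\end{remark}

\begin{remark}
Fixing the differences $n_i-n_0$ and counting lattice points in the remaining variable is a familiar first step for quadratic sequences; see \cite{MS,HB}. Lemma~\ref{gcd} is a relative of Ekedahl's sieve \cite{Ek}, for linear forms whose coefficients are much larger than the variables. Sorting tuples of lattice points by their rank goes back to Rogers \cite{Ro}.
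\end{remark}

\textbf{Notation:}
\begin{itemize}
\item $|\cdot|$ is the sup-norm of a vector or the volume of a box, $\|\cdot\|$ is the distance to the nearest integer, and $e(x)=e^{2\pi ix}$.
\item For an integer vector $v$, $\gcd v$ is the GCD of its entries, with $\gcd 0=\infty$.
\item $N$ is large, $K:=N^{1/d}$ and $r:=m-1$.
\item $\eps$ is an arbitrarily small positive number, not always the same one. Implied constants may depend on all fixed parameters unless we say otherwise.
\end{itemize}

\section{Two lattices}
We use the following classical facts, due to Minkowski and Mahler; see \cite[Chapter VIII]{Ca}.

\begin{lemma}\label{geom}
Let $\Lambda$ be a lattice of rank $j$, and let $H$ be a norm on its real span, with successive minima $\lambda_1\le\dots\le\lambda_j$. Let $V$ be the volume of the unit ball divided by the covolume of $\Lambda$. The following hold with constants depending only on $j$.
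\begin{enumerate}
\item $\lambda_1\cdots\lambda_j\asymp1/V$.
\item $\Lambda$ has a basis $e_1,\ldots,e_j$ with $H(\sum x_ie_i)\asymp\max_i|x_i|\lambda_i$ for all real $x_i$.
\item $1/\lambda_j$ is comparable to the first minimum of the dual lattice in the dual norm.
\end{enumerate}
Consequently $\#\{x\in\Lambda:H(x)\le\mu\}\asymp\prod_i(1+\mu/\lambda_i)$. If the unit ball contains $j$ linearly independent lattice points, then it contains $\asymp V$ lattice points.
\end{lemma}

Consider the sequence \eqref{seq}, for the moment with arbitrary real parameters. For $w=(h,u)\in\R\times\R^{d-1}$ and $b\in\R$, define the norms
\[
F(w):=\max\Big(\frac{|h|}{N},\ K|h\ba-u|\Big),\qquad
G(w,b):=\max\Big(\frac{F(w)}{K},\ N|2\beta h-b|\Big).
\]
Their unit balls have volumes $2^dK$ and $2^{d+1}K$. We write $\lambda_i(F)$ and $\lambda_i(G)$ for their successive minima on $\Z^d$ and $\Z^{d+1}$.

Let $f$ be the indicator function of $\prod_{i\le r}(I_i\times J_i)$, where the $I_i\subset\R^{d-1}$ are bounded boxes and the $J_i\subset\R$ are bounded intervals. Put $h_i=n_i-n_0$, $z_i=(u_i,b_i)$ and $w_i=(h_i,u_i)$. Then
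\begin{equation}\label{expand}
R_m(f,N)=\sum_{\bw}\rho(\bw)\prod_{i\le r}\mathbf 1_{I_i}\big(K(h_i\ba-u_i)\big).
\end{equation}
Here $\bw=(w_1,\ldots,w_r)$ runs over the tuples for which $0,h_1,\ldots,h_r$ are distinct, and $N\rho(\bw)$ is the number of $(n,b_1,\ldots,b_r)\in\Z^{r+1}$ such that
\[
n,\ n+h_i\in(0,N],\qquad K(\beta h_i^2+\gamma h_i+2\beta h_in-b_i)\in J_i\qquad(1\le i\le r).
\]
The first set of conditions confines $n/N$ to an interval of length $\ell(\bh/N)$, where
\[
\ell(\xi):=\max\big(0,\ 1-\max(0,\xi_1,\ldots,\xi_r)+\min(0,\xi_1,\ldots,\xi_r)\big),\qquad \int_{\R^r}\ell=1 .
\]
There is a constant $C_0\ge1$, depending only on $f$, such that only tuples with entries in
\[
\B:=\{w\in\Z^d:F(w)\le C_0\}
\]
contribute to \eqref{expand}. For large $N$, an element of $\B$ is determined by its first coordinate. So the restriction on $\bw\in\B^r$ just says that $0,w_1,\ldots,w_r$ are distinct.

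For a fixed parameter $C\geq1$, let
\[
\nu(\bw):=\#\big\{\bk\in\Z^r\setminus\{0\}:\ |\bk|\le CK,\ \|2\beta\,\bk\cdot\bh\|\le C/N\big\}.
\]

\begin{lemma}\label{fourier}
We have
\[
K^r\rho(\bw)=\ell(\bh/N)\prod_{i\le r}|J_i|+O\big(C^{-1}+\nu(\bw)\big),
\]
with an implied constant that does not depend on $C$.
\end{lemma}

\begin{proof}
The indicator function of a bounded interval lies between the Selberg functions $S^-\le S^+$. These decay like $x^{-2}$, have Fourier transforms supported in $[-C,C]$, and are within $O(1/C)$ of the indicator in $L^1$; see \cite{Va}. For a product of $r+1$ intervals we use the majorant $\prod_iS_i^+$ and the minorant
\[
\prod_iS_i^+-\sum_j(S_j^+-S_j^-)\prod_{i\ne j}S_i^+ .
\]
Let $\Phi$ be either of these, for the box that defines $\rho(\bw)$, and put $c_i=\beta h_i^2+\gamma h_i$. Poisson summation gives
\[
\sum_{n,b_1,\ldots,b_r}\Phi\Big(\frac nN,\big(K(c_i+2\beta h_in-b_i)\big)_{i}\Big)
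=\frac N{K^r}\sum_{j\in\Z,\ \bk\in\Z^r}\widehat\Phi\Big(N(j-2\beta\,\bk\cdot\bh),\frac{\bk}K\Big)e\Big(\sum_ik_ic_i\Big).
\]
When $N>2C$, at most one $j$ contributes for each $\bk$. The term $\bk=0$ equals $\ell(\bh/N)\prod|J_i|+O(1/C)$. At most $\nu(\bw)$ other terms are nonzero, and each is $O(1)$.
\end{proof}

\begin{proposition}\label{reduction}
Suppose that $\#\B\ll K$, and that for every fixed $C$,
\begin{equation}\label{goal}
\sum_{\substack{\bw\in\B^r\\ \text{linearly independent}}}\nu(\bw)=o(K^r).
\end{equation}
Then the linearly independent tuples contribute
\begin{equation}\label{riemann}
\frac{1}{K^r}\sum_{\bw\text{ linearly independent}}\ell(\bh/N)\prod_{i\le r}|J_i|\,\mathbf 1_{I_i}\big(K(h_i\ba-u_i)\big)+o(1)
\end{equation}
to \eqref{expand}. If in addition $\lambda_d(F)\to0$, this tends to $\int f$.
\end{proposition}

\begin{proof}
For the first claim, sum Lemma~\ref{fourier} over $\bw$ and take $C$ arbitrarily large. The points $(h/N,K(h\ba-u))$ form a lattice of covolume $1/K$, which has a fundamental domain of diameter $O(\lambda_d(F))$. Hence \eqref{riemann} is a Riemann sum. Omitting the dependent tuples does not change its limit, because they lie in a fixed closed null set.
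\end{proof}

The second lattice enters as follows. If $\bw\in\B^r$ with $r\le d$, and $\bk$ is counted by $\nu(\bw)$, then there is an integer $b$ with
\begin{equation}\label{dual}
(k_1w_1+\dots+k_rw_r,\ b)\in\T:=\{(v,b)\in\Z^{d+1}:G(v,b)\le dCC_0\}.
\end{equation}
When $r=1$, the coordinates of $v=k_1w_1$ have the common factor $k_1$. We show next that large common factors are rare in $\T$.

\section{Large GCDs of linear forms}

\begin{lemma}\label{gcd}
Let $\psi(x)=c_0+x_1c_1+\dots+x_lc_l$, where $c_0,\ldots,c_l\in\Z^j$ have entries of size $N^{O(1)}$. Suppose that $c_1,\ldots,c_l$ span a space of dimension at least two, and that no prime divides all of their entries. Then, for every positive integer $X\le N$,
\[
\#\big\{x\in\{1,\ldots,X\}^l:\ \gcd\psi(x)\ge X^2\big\}\ll N^\eps X^{l-1}.
\]
\end{lemma}

\begin{proof}
We may assume that $c_1$ and $c_2$ are linearly independent. If $\psi(x)\in\R c_1$, then $x_2$ is determined by the other coordinates, so there are at most $X^{l-1}$ such $x$. For the remaining $x$, put $k=\gcd\psi(x)$ and $g=\gcd(k,\gcd c_1)$.

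Suppose first that $g\le X$, and fix $x_2,\ldots,x_l$. The $2\times2$ minors of the pair $(c_1,\psi(x))$ do not depend on $x_1$, and one of them is nonzero. It is divisible by $k$, so there are $O(N^\eps)$ possible values of $k$. Given $k$, the congruence $\psi(x)\equiv0\pmod k$ determines $x_1$ modulo $k/g\ge X$. This case gives $O(N^\eps X^{l-1})$ points.

Suppose next that $g>X$. As $g$ divides $\gcd c_1$, it has $O(N^\eps)$ possible values. Given $g$, the point $x$ lies in a fixed coset of
\[
\Lambda=\{x\in\Z^l:\ x_1c_1+\dots+x_lc_l\equiv0\ (\mathrm{mod}\ g)\}.
\]
By hypothesis $\Z^l/\Lambda$ has exponent $g$, so its order exceeds $X$. If the points of $\Lambda$ in $[-X,X]^l$ span $\R^l$, there are $O(X^l/g)$ of them by Lemma~\ref{geom}. Otherwise they lie in a hyperplane. In both cases there are $O(X^{l-1})$.
\end{proof}

\begin{proposition}\label{rare}
Let $\varphi:\Z^{d+1}\to\Z^j$ be linear, with entries of size $N^{O(1)}$, and let $X$ be a positive integer with $X^2/K=o(\lambda_1(G))$. Suppose that $e_1,\ldots,e_l\in\Z^{d+1}$, where $l\le d+1$, satisfy $G(e_i)\le1/X$. Suppose also that the vectors $\varphi(e_i)$ span a space of dimension at least two, and that no prime divides all of their entries. Then the number of $(v,b)\in\T$ such that
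\[
\gcd\varphi(v,b)\ge X^2\qquad\text{or}\qquad F(v)\le dC_0X^2
\]
is $\ll N^\eps\,\#\T/X+1/\lambda_1(G)$.
\end{proposition}

\begin{proof}
Each point of $\T$ can be written in $X^l$ ways as $a+\sum x_ie_i$, with $x\in\{1,\ldots,X\}^l$ and $a\in\Z^{d+1}$. Here $G(a)\le dCC_0+l$, so by Lemma~\ref{geom} there are $O(\#\T)$ possible $a$. Applying Lemma~\ref{gcd} to $\varphi(a+\sum x_ie_i)$ for each $a$ shows that $O(N^\eps\#\T/X)$ points satisfy the first condition.

Now let $(v,b)$ and $(v',b')$ be distinct points satisfying the second condition, and let $t,t'$ be the first coordinates of $v,v'$. Then $F(v-v')/K<\lambda_1(G)$. Hence $N(2\beta t-b)$ and $N(2\beta t'-b')$ differ by at least $\lambda_1(G)$. These numbers are bounded, so there are $O(1/\lambda_1(G))$ such points.
\end{proof}

\section{Proof of Theorem \ref{main}}
In this section we assume \eqref{schmidt}, and $1\le r\le d-1$.

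\subsection{Counting points and subspaces}

\begin{lemma}\label{round}
For every $i$ we have $\lambda_i(F)=K^{-1/d+o(1)}$ and $\lambda_i(G)=K^{-1/(d+1)+o(1)}$.
\end{lemma}

\begin{proof}
For each norm the product of the minima is $\asymp1/K$. By Lemma~\ref{geom}, it is enough to bound the first dual minimum from below.

The dual $F$-norm of the linear form $ch+l\cdot u$ is comparable to
\begin{equation}\label{dualF}
\max\big(N|c+l\cdot\ba|,\ |l|/K\big).
\end{equation}
Suppose that this is at most $Y$ for some nonzero integral form, where $1\le Y\le K$. Then $l\ne0$, and \eqref{schmidt} gives $Y/N\gg(YK)^{-(d-1)}K^{-\eps}$. Thus $Y^d\gg K^{1-\eps}$.

The dual $G$-norm of $ch+l\cdot u+qb$ is comparable to
\[
\max\big(KN|c+l\cdot\ba+2q\beta|,\ |l|,\ |q|/N\big).
\]
If this is at most $Y$, then in the same way $Y/(KN)\gg(Y^dN)^{-1}K^{-\eps}$. Thus $Y^{d+1}\gg K^{1-\eps}$.
\end{proof}

It follows that $\#\B\ll K$, $\#\T\ll K$ and $\lambda_d(F)\to0$. Moreover, for every $\mu>0$,
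\begin{equation}\label{balls}
\#\{w\ne0:F(w)\le\mu\}\ll K^{1+\eps}\mu^d,\qquad
\#\{(v,b)\ne0:G(v,b)\le\mu\}\ll K^{1+\eps}\mu^{d+1}.
\end{equation}

For $0\le s\le d-1$, let $\mathcal U_s$ be the set of $s$-dimensional subspaces of $\R^d$ spanned by points of $\B$. For $U\in\mathcal U_s$ put
\[
U_\Z:=U\cap\Z^d,\qquad x(U):=\#(\B\cap U),\qquad y(U):=\#\{(v,b)\in\T:v\in U\}.
\]
If $w_1,\ldots,w_s\in\B$ span $U$, then the parallelepiped they generate lies in $\{F\le sC_0\}$. By Lemma~\ref{geom}, this gives
\begin{equation}\label{index}
[U_\Z:\Z w_1+\dots+\Z w_s]\ll x(U).
\end{equation}

\begin{lemma}\label{subspaces}
For $x,y\ge1$ we have
\[
\#\{U\in\mathcal U_s:x(U)\ge x\}\ll \frac{K^{s+\eps}}{x^{d}},\qquad
\#\{U\in\mathcal U_s:y(U)\ge y\}\ll \frac{K^{s+\eps}}{y^{d+1}}.
\]
\end{lemma}

\begin{proof}
Let $\mu_1,\ldots,\mu_s\le C_0$ be the minima of $F$ on $U_\Z$, so that $x(U)\asymp(\mu_1\cdots\mu_s)^{-1}$. Place each $\mu_i$ in a dyadic range; this can be done in $O(K^\eps)$ ways. The space $U$ is determined by vectors that realize its minima. By \eqref{balls} there are $\ll K^{s+\eps}(\mu_1\cdots\mu_s)^d$ choices for these vectors. This proves the first bound.

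For the second, let $\mu_1,\ldots,\mu_j$ be those minima of $G$ on $U_\Z\times\Z$ that are at most $dCC_0$. Let them be realized by linearly independent points $(v_i,b_i)$. Then $y(U)\asymp(\mu_1\cdots\mu_j)^{-1}$.

We claim that $v_1,\ldots,v_j$ are linearly independent. If not, the points $(v_i,b_i)$ span $U'\times\R$ for some rational subspace $U'\subset U$ of dimension $j-1\le d-1$. The volume $V$ of the unit ball of $G$ in this space, relative to the lattice $U'_\Z\times\Z$, is then $\gg1$. On the other hand,
\[
V\ll\frac1N\Big(\frac{K}{\lambda_1(F)}\Big)^{j-1}\ll K^{-d+(d-1)(1+1/d)+\eps}=K^{-1/d+\eps}.
\]
This contradiction proves the claim.

Thus $U$ is spanned by $v_1,\ldots,v_j$ together with $s-j$ points of $\B$. For given dyadic ranges of the $\mu_i$, \eqref{balls} leaves $\ll K^{s+\eps}(\mu_1\cdots\mu_j)^{d+1}$ possibilities.
\end{proof}

\subsection{Linearly independent tuples}
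We prove \eqref{goal} with a power saving. We have to count pairs $(\bw,\bk)$, and by symmetry we may assume that $|k_r|=|\bk|$.

Fix $w_1,\ldots,w_{r-1}$, and let $U\in\mathcal U_{r-1}$ be their span. Let $\omega$ be the exterior product of a basis of $U_\Z$, with $\omega=1$ if $r=1$. Define
\[
\varphi:\Z^{d+1}\to{\textstyle\bigwedge^r}\Z^d,\qquad\varphi(v,b)=\omega\wedge v .
\]
Its entries have size $N^{O(1)}$. A basis of $U_\Z$ extends to a basis of $\Z^d$, so the image of $\varphi$ is a primitive sublattice of rank $d-r+1\ge2$. By Lemma~\ref{round}, Proposition~\ref{rare} therefore applies with $X=\lfloor K^{1/(2d+2)}\rfloor$ and with the basis of $\Z^{d+1}$ given by Lemma~\ref{geom}.

Let $(v,b)\in\T$ be the point attached to $(\bw,\bk)$ in \eqref{dual}. Then
\begin{equation}\label{wedge}
\varphi(v,b)=k_r\,\omega\wedge w_r\ne0 .
\end{equation}
If $|k_r|\ge X^2$, then $\gcd\varphi(v,b)\ge X^2$. If $|k_r|<X^2$, then $F(v)\le dC_0X^2$. So Proposition~\ref{rare} leaves $O(K^{1+\eps}/X)$ possibilities for $(v,b)$. For each of them, \eqref{wedge} leaves $O(K^\eps)$ values of $k_r$.

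The remaining coefficients satisfy $|k_i|\le|k_r|$ and
\[
k_1w_1+\dots+k_{r-1}w_{r-1}\equiv v\pmod{k_r}.
\]
By the Smith normal form, the number of solutions modulo $k_r$ is at most the index of $\Z w_1+\dots+\Z w_{r-1}$ in $U_\Z$. This is $O(x(U))$ by \eqref{index}. Finally, $w_r$ is determined by $v$ and $\bk$.

Each $U$ arises from at most $x(U)^{r-1}$ choices of $w_1,\ldots,w_{r-1}$. By Lemma~\ref{subspaces}, the sum in \eqref{goal} is therefore
\[
\ll \frac{K^{1+\eps}}X\sum_{U\in\mathcal U_{r-1}}x(U)^r\ll \frac{K^{r+\eps}}X .
\]
By Proposition~\ref{reduction}, the linearly independent tuples contribute $\int f+o(1)$ to \eqref{expand}.

\subsection{Linearly dependent tuples}
A linear relation between the $w_i$ forces a quadratic form in the $h_i$, multiplied by $\beta$, to be close to an integer. The next lemma shows that this seldom happens.

\begin{lemma}\label{quadratic}
There is $c=c(d)>0$ such that the following holds for large $N$. Let $Q$ be a nonzero quadratic form in $s\le d$ variables, with integer coefficients of size at most $K^c$. Then at most $K^{s-c}$ tuples $(w_1,\ldots,w_s)\in\B^s$ satisfy
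\[
\|\beta Q(h_1,\ldots,h_s)\|\le K^{c-1}.
\]
\end{lemma}

\begin{proof}
Let $S$ be the set of these tuples, and suppose that $\#S>K^{s-c}$. Choose $g\in\{0,1\}^s$ with $Q(g)\ne0$. Let $e_1,\ldots,e_d$ be the basis of $\Z^d$ given by Lemma~\ref{geom} for the norm $F$, and let $q_i$ be the first coordinate of $e_i$. By Lemma~\ref{round}, $0<|q_i|\le NK^{-1/d+\eps}$.

Put $M=\lfloor K^{3c}\rfloor$, where $3c<1/d$, and fix $i$. Each element of $S$ can be written in $M^2$ ways as
\[
\big(w'_j+g_j(ae_1+a'e_i)\big)_{j\le s},\qquad 1\le a,a'\le M,
\]
and here $F(w'_j)\le C_0+1$. There are $O(K^s)$ such tuples $(w'_j)$. So for one of them, the pairs $(a,a')$ that give an element of $S$ number $\gg M^2K^{-c}\gg M^{5/3}$. A subset of $\{1,\ldots,M\}^2$ that does not contain the four corners of an axis-parallel rectangle has $O(M^{3/2})$ elements \cite{KST}. Hence our pairs contain such a rectangle, with side lengths $1\le A_i,A_i'\le M$, say. Taking the alternating sum of $\beta Q$ over its corners gives
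\[
\|2Q(g)A_iA_i'\,q_1q_i\,\beta\|\le4K^{c-1}.
\]

Let $q=2Q(g)q_1\prod_iA_iA_i'$. Then $0<|q|\le NK^{-1/d+O(c)}$, and $\|q\beta q_i\|\le K^{-1+O(c)}$ for every $i$. Since the $e_i$ form a basis of $\Z^d$, there are $p\in\Z$ and $l\in\Z^{d-1}$ such that the linear form
\[
(h,u)\mapsto(q\beta+p)h+l\cdot u
\]
has size at most $K^{-1+O(c)}$ at each $e_i$. By Lemmas~\ref{geom} and~\ref{round}, its dual $F$-norm is at most $K^{1/d-1+O(c)}$. By \eqref{dualF}, this means that
\[
|l|\le K^{1/d+O(c)},\qquad\|l\cdot\ba+q\beta\|\le N^{-1}K^{1/d-1+O(c)}.
\]
Therefore
\[
\|l\cdot\ba+q\beta\|\,(1+|l|)^{d-1}(1+|q|)\le K^{-1/d+O(c)}.
\]
The constants in $O(c)$ depend only on $d$, so this contradicts \eqref{schmidt} when $c$ is small.
\end{proof}

Let $\bw$ be a tuple in \eqref{expand} whose span $U$ has dimension $s$, with $1\le s<r$. After reordering we may assume that $w_1,\ldots,w_s$ are linearly independent. Drop the conditions with $i>s$ from the definition of $\rho$, and apply Lemma~\ref{fourier} and \eqref{dual} to $(w_1,\ldots,w_s)$. Distinct $\bk\in\Z^s$ give distinct points of $\T$, so
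\[
\rho(\bw)\ll K^{-s}\big(1+\nu(w_1,\ldots,w_s)\big)\le K^{-s}y(U).
\]
Since $r\le d-1$, the tuples that span $U$ contribute
\begin{equation}\label{oneU}
\ll K^{-s}x(U)^{d-1}y(U).
\end{equation}

Put $z(U)=\max(x(U)^d,y(U)^{d+1})$. By Lemma~\ref{subspaces}, the spaces with $z\le z(U)<2z$ contribute in total
\[
\ll K^{\eps}z^{-1}z^{\frac{d-1}{d}+\frac1{d+1}}=K^\eps z^{-\frac1{d(d+1)}} .
\]
Hence, for any fixed $\delta>0$, the spaces with $x(U)>K^\delta$ or $y(U)>K^\delta$ contribute $o(1)$.

It remains to treat the case $x(U),y(U)\le K^\delta$. By Cramer's rule in a basis of $U_\Z$, together with \eqref{index}, there is a relation
\[
Dw_{s+1}=p_1w_1+\dots+p_sw_s,
\]
with integers $D\ge1$ and $p_j$ of size $O(K^\delta)$. Suppose that $\rho(\bw)>0$. Then for some $n$,
\[
\|\beta h_i^2+(2\beta n+\gamma)h_i\|\ll1/K\qquad(1\le i\le s+1).
\]
The relation eliminates the linear terms. After multiplying by $D$ we obtain
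\[
\|\beta Q(h_1,\ldots,h_s)\|\ll K^{2\delta-1},\qquad
Q(h_1,\ldots,h_s):=\Big(\sum_{j\le s}p_jh_j\Big)^2-D\sum_{j\le s}p_jh_j^2 .
\]
If $Q$ were the zero form, we would have $p_j^2=Dp_j$ for all $j$ and $p_ip_j=0$ for $i\ne j$. Then $w_{s+1}$ would be one of $0,w_1,\ldots,w_s$, which is excluded in \eqref{expand}.

So Lemma~\ref{quadratic} applies when $\delta<c/2$. There are $K^{O(\delta)}$ possible relations, and hence at most $K^{s-c+O(\delta)}$ possible spaces $U$. By \eqref{oneU} they contribute $\ll K^{-c+O(\delta)}$, which is $o(1)$ when $\delta$ is small in terms of $d$.

The dependent tuples are therefore negligible, and $R_m(f,N)\to\int f$. This proves Theorem~\ref{main}. \qed

\section{Proof of Theorems \ref{plane} and \ref{sharp}}
Now $d=2$, $r=1$ and $N=K^2$, and we no longer assume \eqref{schmidt}.

\subsection{The main estimate}

\begin{proposition}\label{planecount}
Suppose that \eqref{joint} holds and that $\liminf q^2\|q\alpha\|>0$. Then $\#\B\ll K$ and \eqref{goal} holds. If moreover $q^2\|q\alpha\|\to\infty$, then $\lambda_2(F)\to0$.
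\end{proposition}

\begin{proof}
The number $\alpha$ is irrational. Let $w=(h,u)$ realize $\lambda_1(F)\ll K^{-1/2}$. Then $h\ne0$ and $\|h\alpha\|\to0$, so $|h|\to\infty$. Also $(K\lambda_1(F))^3\ge h^2\|h\alpha\|$. Hence
\begin{equation}\label{lam1}
\lambda_1(F)\gg1/K .
\end{equation}
Since $\lambda_1(F)\lambda_2(F)\asymp1/K$, we get $\lambda_2(F)\ll1$ and $\#\B\ll K$. The same argument proves the last assertion.

Next we show that
\begin{equation}\label{lamG}
\lambda_1(G)\ge K^{-1+\sigma},\qquad\sigma:=\min(\eta,1)/3 .
\end{equation}
Otherwise there is an integer $t$ with
\[
1\le t\le K^{2+\sigma},\qquad\|t\alpha\|\le K^{-1+\sigma},\qquad\|2t\beta\|\le K^{-3+\sigma}.
\]
For $q=2t$ the left side of \eqref{joint} is then $O(q^{2\sigma})$. As $q\to\infty$ with $N$, this is impossible for large $N$.

We must count the pairs $(w,k)$ with $0\ne w=(h,u)\in\B$ and $k$ counted by $\nu(w)$. Each gives a point $(kw,b)\in\T$, and each point arises from $O(K^\eps)$ pairs.

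\emph{Case 1: $\#\T\le K^{1+\sigma/8}$.} By \eqref{lamG} and Lemma~\ref{geom}, $\lambda_2(G)\ll K^{-\sigma/2}$. Let $e_1,e_2,e_3$ be the basis of $\Z^3$ from that lemma, and let $\varphi(v,b)=v$. The vectors $e_1,e_2$ are linearly independent modulo every prime. Hence no prime divides all the entries of $\varphi(e_1)$ and $\varphi(e_2)$.

These two vectors are also linearly independent. Otherwise $\Z e_1+\Z e_2=\Z w_0\times\Z$ for some nonzero $w_0\in\Z^2$. Relative to this lattice, the unit ball of $G$ has area $4K/(NF(w_0))$, which is $O(1)$ by \eqref{lam1}. This contradicts $G(e_1),G(e_2)\ll K^{-\sigma/2}$.

Now apply Proposition~\ref{rare} with $X=\lfloor K^{\sigma/4}\rfloor$. The point $(kw,b)$ satisfies its first condition if $|k|\ge X^2$, and its second condition otherwise. So there are $O(K^{1-\sigma/8+\eps})$ pairs.

\emph{Case 2: $\#\T>K^{1+\sigma/8}$.} The projection $(t,u,b)\mapsto(t,b)$ has bounded fibres on $\T$, and it maps $\T$ into a centred parallelogram of area $O(K)$. By Lemma~\ref{geom}, the image lies on a line through the origin. So it consists of multiples of one primitive vector $(q,a)$, with $1\le q\ll K^3$. Put $\xi=2\beta-a/q$. Every pair $(w,k)$ satisfies
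\[
q\mid kh,\qquad b=akh/q,\qquad|kh\xi|\le C/N .
\]

Fix $q_1=\gcd(k,q)$ and a dyadic range $\kappa\le|k|<2\kappa$; there are $O(K^\eps)$ choices. Then there are $O(\kappa/q_1)$ values of $k$. The vector $w$ lies in the lattice $\{w\in\Z^2:(q/q_1)\mid h\}$ and in the parallelogram
\[
|h|\le H:=\min\Big(C_0N,\ \frac{C}{N\kappa|\xi|}\Big),\qquad|h\alpha-u|\le\frac{C_0}K .
\]
If all such $w$ lie on one line through the origin, then so do the points $(kw,akh/q)$. By \eqref{lamG}, there are then $O(K^{1-\sigma+\eps})$ pairs. Otherwise Lemma~\ref{geom} gives $O(Hq_1/(Kq))$ vectors $w$, and the number of pairs is
\[
\ll\frac{\kappa H}{Kq}\ll\min\Big(\frac{K^2}q,\ \frac1{K^3q|\xi|}\Big).
\]
Suppose that this minimum exceeds $K^{1-\sigma/2}$. Then $q\le K^{1+\sigma/2}$ and $q|\xi|\le K^{-4+\sigma/2}$. By Dirichlet's theorem there are integers $1\le j\le K$ and $u$ with $|jq\alpha-u|\le1/K$. This gives $G((jq,u),ja)\le K^{-1+\sigma/2}$, contrary to \eqref{lamG}.

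In both cases the number of pairs is $O(K^{1-\sigma/8+\eps})$, which proves \eqref{goal}.
\end{proof}

\subsection{Obstructions}
Let $R(s,N)$ denote $R_2(f,N)$ for the indicator function $f$ of $[-s,s]^2$. All norms on $\R^2$ are comparable, so PPC for any one norm implies that
\begin{equation}\label{upper}
\limsup_{N\to\infty}R(s,N)\ll s^2\qquad\text{uniformly for }s>0.
\end{equation}

\begin{lemma}\label{strips}
If $(n\alpha,\beta n^2+\gamma n)$ satisfies \eqref{upper}, then $\liminf q^2\|q\alpha\|>0$.
\end{lemma}

\begin{proof}
Suppose not, and let $L$ be a large integer. There are arbitrarily large $q$ with $\|q\alpha\|\le L^{-3}q^{-2}$. Take $K=Lq$. For $n\le N$, the number $n\alpha$ is within $1/K$ of a multiple of $1/q$. So the $N$ points are covered by $2qK=2N/L$ squares of side $1/K$. The Cauchy--Schwarz inequality gives $R(1,N)\ge L/2-1$, which contradicts \eqref{upper}.
\end{proof}

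\begin{proof}[Proof of Theorem \ref{plane}]
When $r=1$, every tuple in \eqref{expand} is linearly independent. If $q^2\|q\alpha\|\to\infty$, then PPC follows from Propositions~\ref{reduction} and~\ref{planecount}.

Suppose instead that $\|q\alpha\|\le A/q^2$ for some $A>0$ and infinitely many $q$, and that \eqref{upper} holds. By Lemma~\ref{strips} and Proposition~\ref{planecount}, $R(s,N)$ is still given by \eqref{riemann}. Fix a small $\theta>0$, and take $N=\lfloor\theta^2q^2\rfloor$ and $s=A\theta^3$. The integers $h=jq$ with $1\le|j|\le N/(2q)$ satisfy $K\|h\alpha\|\le s$ and $\ell(h/N)\ge1/2$. Hence
\[
R(s,N)\ge\frac{2s}{K}\cdot\frac{N}{2q}-o(1)=s\theta-o(1).
\]
Since $s\theta/s^2=1/(A\theta^2)$ can be made arbitrarily large, this contradicts \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The first condition is Lemma~\ref{strips}. Suppose that the second fails, and fix $\theta>0$. There are arbitrarily large $q$ with $\|q\alpha\|\le\theta q^{-1/2}$ and $\|q\beta\|\le\theta q^{-3/2}$. Take $N=2q$. For $n\le q$ we have
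\[
\|q\alpha\|\le5\theta/K,\qquad\|\beta((n+q)^2-n^2)\|\le3q\|q\beta\|\le5\theta/K .
\]
Hence $R(5\theta,N)\ge1$, which contradicts \eqref{upper} for small $\theta$.

We turn to the dimension. By the Jarn\'ik--Besicovitch theorem \cite[Chapter 10]{Fa}, for $\tau>1$ the set of $\alpha$ with $\|q\alpha\|\le q^{-\tau}$ infinitely often has dimension $2/(1+\tau)$. So the sets
\[
\{\alpha:\liminf q^2\|q\alpha\|=0\}\times\R\qquad\text{and}\qquad\{\alpha:\liminf q^2\|q\alpha\|<\infty\}\times\R
\]
both have dimension $5/3$. The exceptional set contains the first of them. By Theorem~\ref{plane}, it is contained in the union of the second with the set $E$ on which \eqref{joint} fails for every $\eta>0$.

Fix a small $\eta$. In a unit square, the pairs that violate \eqref{joint} for a given $q$ lie in $O(q^2)$ rectangles with sides $2q^{-3/2+\eta}$ and $2q^{-5/2+\eta}$. These are covered by $O(q^3)$ squares of side $q^{-5/2+\eta}$. Hence $\dim E\le4/(5/2-\eta)$. Letting $\eta\to0$ gives $\dim E\le8/5<5/3$.
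\end{proof}

\section{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{nn}]
Let $Z_n$ be the number of other points in the ball around $\bx_n$. By Theorem~\ref{main}, the mean of $\binom{Z_n}{j}$ over $n\le N$ tends to $V^j/j!$ for each $j\le d-1$. By the Bonferroni inequalities, every limit point of $P_N$ lies between
\[
\sum_{j\le d-2}\frac{(-V)^j}{j!}\qquad\text{and}\qquad\sum_{j\le d-1}\frac{(-V)^j}{j!}.
\]
By Taylor's theorem, so does $e^{-V}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
Part (1) follows from Theorem~\ref{plane} and Roth's theorem.

For part (2), the orbit of $(x,y)$ is a translate of $(n\alpha,\beta n^2+\gamma n)$ with $\beta=\alpha/2$ and $\gamma=x-\alpha/2$. If the exponent is less than $5/2$, Theorem~\ref{plane} applies. If it exceeds $5/2$, take $x=\alpha/2$. Then $\gamma=0$, and the second condition of Theorem~\ref{sharp} fails.

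For part (3), choose $\tau<4$ such that $\|q\beta\|\gg q^{-\tau}$, and let $\eta$ be small. Suppose that $q$ is large and $\|q\beta\|<q^{-3/2+\eta}$. By Legendre's theorem, $q=jq_0$, where $q_0$ is the denominator of a convergent of $\beta$ and $\|q\beta\|=j\|q_0\beta\|$. It follows that $j\ll q_0^{1-\kappa}$, for some $\kappa>0$ depending only on $\tau$. The sum of $q^{-1/2+\eta}$ over all such $q$ is therefore
\[
\ll\sum_{q_0}q_0^{-\kappa/2+2\eta}.
\]
This is finite for small $\eta$, because the $q_0$ grow exponentially. By the Borel--Cantelli lemma, \eqref{joint} holds for almost all $\alpha$. So does $q^2\|q\alpha\|\to\infty$, and Theorem~\ref{plane} gives PPC.

The component $(n\alpha)$ never has PPC; see \cite{LS}. Since the exponent of $\beta$ exceeds $3$, there are infinitely many fractions $a/q$ with $|\beta-a/q|=o(q^{-3})$. Take $N=Lq$, with $L$ a fixed large integer. Then each $n^2\beta$ with $n\le N$ is within $o(1/N)$ of a multiple of $1/q$. Hence at least $(L-1)N$ ordered pairs are at distance at most $1/N$, and $(n^2\beta)$ does not have PPC.
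\end{proof}

\end{document}
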